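\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Kcl}{K_{\mathrm{cl}}}
\newcommand{\Ksig}{K_{\mathrm{sig}}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{On the provable impact of a single-qubit head in Hybrid Quantum Neural Networks: Cauchy gradients, loss of accuracy, and a remedy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic hybrid quantum model for Earth Observation (EO) ends a classical network with a single-qubit circuit. Papa et al.\ reported that the simulation library hardly matters, that the variance over seeds is comparable to that of the classical counterpart, and that the qubit adds up to half a point of accuracy. We address these three questions with theorems. (1) For any backbone that meets a regularity condition, the exactly simulated cross-entropy gradient converges to a Cauchy law as the batch size $B$ grows. A finite-shot estimator has error $O(B^{-1/3})$, and this rate is optimal. (2) For a linear read-out on a class of features that includes Gaussian mixtures, stochastic gradient descent with exact gradients drives the accuracy to $50\%$ almost surely. This holds for every initialization, all batch sizes and all non-summable learning rates. (3) A shifted and clamped use of the same qubit removes the instability. On Gaussian features it beats the sigmoid counterpart in both asymptotic accuracy and variance over seeds, by factors that grow exponentially with the class separation. The study is theoretical and claims no advantage over classical computation.
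\end{abstract}

\section{Introduction}
Quantum circuits are increasingly attached to deep learning models for EO. In the simplest design, which goes back in this field to Zaidenberg et al.~\cite{zaidenberg}, a classical backbone outputs one number, and that number rotates one qubit. Papa, Sebastianelli, Meoni and Amerini~\cite{papa} trained convolutional and Vision Transformer (ViT) models of this kind with the binary cross-entropy on pairs of EuroSAT classes. Qiskit and PennyLane gave similar results. Over ten seeds, the qubit changed the mean accuracy by between $-0.10$ and $+0.47$ points. The variance over seeds was similar for the convolutional models, and rose from $3.47$ to $7.77$ for the ViT.

Such averages do not tell us what the qubit does to training, or whether a gain can be guaranteed. Our starting point is that the qubit can give probability zero to the correct label at a finite angle, which a sigmoid never does. We follow this fact through the three cases of study of~\cite{papa}:
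\begin{enumerate}
\item \emph{Libraries.} Exact and shot-based simulation are not equivalent. Exact gradients violate the law of large numbers, while about $B^{2/3}$ shots per sample give the best possible rate (Theorem~\ref{th:lib}).
\item \emph{Seeds.} With exact gradients, no initialization, learning-rate schedule or batch-size schedule stabilizes stochastic gradient descent (SGD). A linear read-out stays away from chance level only for a bounded expected training time (Theorem~\ref{th:seed}).
\item \emph{Architectures.} We give a single-qubit head with provably higher accuracy and lower variance than its sigmoid counterpart. Its error constant comes arbitrarily close to the best one possible for a head with a scalar input (Theorem~\ref{th:head}).
\end{enumerate}

These results have limits. We ran no experiments and report no new EuroSAT accuracy. The results on gradients cover deep backbones and do not depend on the optimizer. The results on accuracy concern a linear read-out trained by SGD on fresh samples, whereas~\cite{papa} trains all layers with Adam on a finite set. Finally, one qubit is classically simulable, so our gain, like that of~\cite{papa}, is a gain over a particular counterpart.

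Section~\ref{sec:rel} reviews earlier work, Section~\ref{sec:cases} formalizes the three cases, and Section~\ref{sec:setup} lists the assumptions. Section~\ref{sec:res} states and discusses the results, and Section~\ref{sec:conc} concludes. The proofs are in the Appendices.

\section{Related Works}\label{sec:rel}
Efron~\cite{efron} (1975) computed how much less efficient logistic regression is than discriminant analysis on Gaussian classes. Mai and Liao~\cite{mai} (2019) proved that the square loss is optimal for such data in high dimension. The sigmoid constant and the floor $1+\Delta^2$ in Theorem~\ref{th:head} belong to this line of work, and we rederive them only as benchmarks.

Trail~\cite{trail} (2008) traced heavy tails in quantum Monte Carlo to the nodes of the wave function. Aizenman and Warzel~\cite{aw} (2015) showed how widely sums of simple poles produce Cauchy laws; for independent terms this is a classical stable limit. \c{S}im\c{s}ekli et al.~\cite{simsekli} (2019) proposed stable laws as a model of SGD noise on empirical grounds.

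Sweke et al.~\cite{sweke} (2020) proved convergence of hybrid training with unbiased finite-shot gradients. Guarantees of that type need moments which, as we show, the exact cross-entropy gradient lacks. Zaidenberg et al.~\cite{zaidenberg} (2021) applied a single-qubit layer to EuroSAT, and Papa et al.~\cite{papa} (2024) carried out the study that we strengthen. Puchkin et al.~\cite{puchkin} (2024) showed that medians and clipping can handle symmetric noise without a mean. There the noise law is assumed, while here it is derived from the model.

In 2026, Ma and Li~\cite{ma} showed that the unbounded derivative of the log-likelihood can amplify circuit gradients. Mondal et al.~\cite{mondal} treated measurement outputs as logits and added a learnable temperature. They proved gradient bounds and observed a lower variance over seeds. Grohs and Nobile~\cite{grohs} proved sharp moment thresholds for the estimators of variational Monte Carlo in terms of the nodal set. Their mechanism is the closest to ours. However, their samples come from the squared wave function and so tend to avoid its zeros. Training data do not, and even the first moment is lost. Hossain et al.~\cite{hossain} reviewed 101 EO studies up to November 2026 and found no established quantum advantage under matched budgets.

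To our knowledge, the limit law and optimal rate of Theorem~\ref{th:lib}, the schedule-independent collapse of Theorem~\ref{th:seed}, and the guarantee for the clamped head in Theorem~\ref{th:head} are new.

\section{Cases of Study}\label{sec:cases}
Let $(x,y)$ be a sample with $y\in\{\pm1\}$, and let $f_w(x)$ be the output of a backbone with weights $w\in\R^d$. The circuit of~\cite{papa} prepares
\[
R_y(\theta)H|0\rangle=\cos(\tfrac\theta2+\tfrac\pi4)|0\rangle+\sin(\tfrac\theta2+\tfrac\pi4)|1\rangle .
\]
We read the two outcomes as $-1$ and $+1$, so a shot at angle $\theta$ has mean $\sin\theta$. Put
\[
u=yf_w(x)+\tfrac\pi2 \pmod{2\pi},\qquad J=y\nabla_wf_w(x),\qquad \kappa(s)=\cot(s/2),
\]
with $u\in(-\pi,\pi]$. At $\theta=f_w(x)$ the correct label has probability $p=\sin^2(u/2)$. The cross-entropy $-\log p$ has gradient
\begin{equation}\label{eq:g}
g=-\kappa(u)J ,
\end{equation}
which has a pole at $u=0$.

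\subsection{Quantum Libraries}
A simulator can return exact probabilities or sampled outcomes. In the \textbf{exact mode} it yields $\bar g_B$, the mean of~\eqref{eq:g} over $B$ independent samples.

For the \textbf{finite-shot mode} we combine the parameter-shift idea~\cite{schuld} with add-one smoothing. For each sample, let $Q$ count the correct outcomes among $S-1$ shots at angle $f_w(x)$. Let $\bar Z$ be the mean of $S$ further shots at angle $f_w(x)+\pi/2$. Set
\[
\hat g=-\frac{S\bar Z}{2(Q+1)}\,J ,
\]
and let $\hat g_{B,S}$ be the batch mean. The first case asks how well each mode estimates the population gradient.

\subsection{Sensitivity to Initialization}
A seed fixes the initial weights, the sequence of samples and the shots. For a sigmoid head, sampling noise is suppressed by lowering the learning rate or enlarging the batch. The second case asks whether these measures, together with a good initialization, can stabilize the hybrid model.

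\subsection{Architectures}
The \textbf{sigmoid head} is the classical counterpart. It predicts $\operatorname{sign}f_w(x)$ and is trained on $\log(1+e^{-yf_w(x)})$.

The \textbf{clamped head} keeps the circuit and changes the angle. Let $[r]$ be the point of $[-\pi/2,\pi/2]$ nearest to $r$, let $\sigma(r)=\sin[r]$, and fix a target $\tau\in(0,\pi/2]$.
\begin{itemize}
\item For inference, use the angle $[f_w(x)]$. The more probable outcome is $\operatorname{sign}f_w(x)$.
\item For training, take the mean $Y$ of $S\ge1$ shots at angle $[\tau-yf_w(x)]$, and use $-YJ$ as the gradient.
\end{itemize}
This gradient is unbiased for the loss $\psi(yf_w(x))$, where $\psi'(\theta)=-\sigma(\tau-\theta)$ and $\psi(\tau)=0$. The function $\psi$ is convex, with linear tails in the manner of Huber~\cite{huber}. For $\tau=\pi/2$ it equals $1-\sin\theta$ on $[0,\pi]$, which is twice the single-shot error probability of the original head. Since $|Y|\le1$, the batch gradient has total variance at most $\E|J|^2/B$ for every backbone.

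\section{Theoretical Setup}\label{sec:setup}
\subsection{Data Models}
We use three assumptions, from the most general to the most specific. We write $\nu(F)=\int F\,d\nu$.

\textbf{(R) Regularity at the pole.} There are $\delta\in(0,\pi)$ and $M<\infty$ such that, on $\{|u|<\delta\}$, the law of $(u,J)$ has the form $ds\,\nu_s(dj)$, and
\[
\E|J|^2\le M,\qquad \nu_s(1+|j|^2)\le M,\qquad |\nu_s(F)-\nu_0(F)|\le M|s|
\]
for every $1$-Lipschitz $F:\R^d\to\mathbb C$ with $F(0)=0$. Under (R) we define
\[
\gamma(\xi)=2\pi\,\nu_0(|\xi\cdot j|),\qquad m=\lim_{\epsilon\to0}\E[\,g\,;|u|>\epsilon\,].
\]
If $f_w$ is $C^1$ in $w$, $J$ has a locally integrable envelope, and (R) holds uniformly near $w$, then $m$ is the gradient of the population cross-entropy (Appendix~\ref{app:lib}).

Assumption (R) holds in the following two situations.
\begin{itemize}
\item The backbone is $C^2$, as for a ViT with smooth activations, the class densities are Lipschitz with compact support, and $\nabla_xf_w\ne0$ on $\{u=0\}$.
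\item The backbone is a ReLU and max-pooling network, the class densities are Lipschitz on the pixel cube, and the output bias avoids finitely many values modulo $2\pi$.
\end{itemize}
In the first, take $u$ as a local coordinate. In the second, slice a triangulation on which $f_w$ and $J$ are affine, excluding the biases that put a vertex on $\{u=0\}$. In both, $\nu_s(F)$ is a finite sum of integrals $\int F(J(s,v))a(s,v)\,dv$ over fixed bounded domains, with $J$ and $a$ bounded and Lipschitz in $s$.

\textbf{(L) Linear read-out.} Here $f_w(x)=w\cdot x$ on frozen features, with $d\ge2$. The vector $z=yx$ has mean $\mu\ne0$ and a strictly positive Schwartz density $q$. For example, each class may be any finite mixture of nondegenerate Gaussians, provided that $\mu\neq0$.

\textbf{(G) Gaussian features.} This is the case of (L) in which $y$ is uniform and $x\mid y\sim\mathcal N(y\mu,\Sigma)$. Put $\Delta^2=\mu^\top\Sigma^{-1}\mu$. The Bayes accuracy is $\Acc^*=\Pp(N\le\Delta)$, where $N$ is a standard normal variable, with density $n$.

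\subsection{Training Details}
Step $t$ of SGD subtracts from $w_t$ the product of $\eta_t$ and the mean gradient of $B_t$ fresh samples. A \emph{schedule} is any deterministic sequence with $B_t\ge1$, $0<\eta_t\le1$ and $\sum_t\eta_t=\infty$. The accuracy $\Acc(w)$ is the probability that the more probable output of the head is the label. The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $B$, $S$, the schedule or the initialization.

\section{Results and Discussion}\label{sec:res}
\subsection{Comparison of Simulation Modes}
\begin{theorem}\label{th:lib}
Assume (R).
\begin{enumerate}
\item[(a)] For each $\xi\in\R^d$, as $B\to\infty$, $\xi\cdot\bar g_B$ converges in law to a Cauchy variable with location $\xi\cdot m$ and scale $\gamma(\xi)$.
\item[(b)] $\E|\hat g_{B,S}-m|^2\le C(1/S+\sqrt S/B)$. For $S=\lceil B^{2/3}\rceil$ this is $O(B^{-2/3})$.
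\item[(c)] For every estimator of $m$ that uses $B$ samples and any number of shots, there is a problem satisfying (R) with absolute constants on which the error is at least $\pi^{-2}B^{-1/3}$ with probability at least $1/3$.
\end{enumerate}
\end{theorem}

For the output bias, the scale in (a) is $2\pi$ times the density of $u$ at $0$. Hence the noise survives averaging as soon as the data have positive density at the pole. If $m_i\ne0$ and $\gamma(e_i)>0$, coordinate $i$ of the exact gradient has the wrong sign with limiting probability
\[
\tfrac12-\tfrac1\pi\arctan\big(|m_i|/\gamma(e_i)\big).
\]
This describes the input of any optimizer, including Adam.

Exact simulation is the limit $S\to\infty$, so at a fixed batch size more shots can make the estimate worse. Part (c) shows that neither clipping nor any other post-processing can guarantee the usual rate $B^{-1/2}$ for this loss.

\subsection{Study on the Stability Over Seeds}
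\begin{theorem}\label{th:seed}
Train the head of~\cite{papa} by SGD with the exact gradients~\eqref{eq:g}, using any schedule and any $w_0$.
\begin{enumerate}
\item[(a)] Let the backbone be arbitrary. Let $\Omega$ be a bounded set of weights on which (R) holds with fixed constants and $\max_{|e|=1}\gamma(e)$ is bounded away from zero. Then
\[
\Pp(w_0,\dots,w_T\in\Omega)\le\exp\Big(-c\sum_{t<T}\eta_t\Big).
\]
\item[(b)] Under (L), $|w_t|\to\infty$ and $\Acc(w_t)\to1/2$ almost surely. Moreover,
\begin{equation}\label{eq:life}
\sum_{t\ge0}\eta_t\,\E\big|\Acc(w_t)-\tfrac12\big|\le C,
\end{equation}
where $C$ depends only on $q$.
\end{enumerate}
\end{theorem}

The theorem covers a start at the optimum, the rate $\eta_t=1/(t+1)$, and batches that grow arbitrarily fast. The reason is that a large jump has probability of order $\eta_t$ at each step, whatever the batch size. Halving the learning rate halves this probability, but it also doubles the number of steps needed.

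The constant in~\eqref{eq:life} can be large when few samples lie near the pole. The theorem is therefore compatible with good accuracy in short runs that keep the best checkpoint, as in~\cite{papa}. In such runs it suggests rare, abrupt failures. One class pair in~\cite{papa} has variance $138.76$ for the hybrid ViT against $16.37$ for the classical one, but we do not claim to have identified its cause.

\subsection{Towards a Provably Better Hybrid Head}
\begin{theorem}\label{th:head}
Assume (G). Train the sigmoid head or the clamped head from any $w_0$ with $B_t=1$ and $\eta_t=(t+1)^{-2/3}$. Let $\bar w_T$ be the mean of the first $T$ iterates. Then, in law,
\begin{equation}\label{eq:limit}
T\big(\Acc^*-\Acc(\bar w_T)\big)\longrightarrow\frac{n(\Delta)}{2\Delta}\,K\,\chi^2_{d-1},
\end{equation}
where $K$ depends on the head as follows.
\begin{enumerate}
\item[(a)] For the sigmoid head,
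\[
\Ksig=\frac{e^{\Delta^2/2}}{\E\sech(\Delta N)}\ge\pi^{1/4}\sqrt\Delta\;e^{\Delta^2/2},\qquad \Ksig>1+\Delta^2 .
\]
\item[(b)] For the clamped head with $\tau<\sqrt2\,\Delta$, and with $\beta=(1-\tau^2/(2\Delta^2))^{-1}$,
\begin{equation}\label{eq:Kcl}
\Kcl\le1+\frac{1+\beta}{2}\Delta^2+\frac{\beta(1+\Delta^2)^2}{S\tau^2}.
\end{equation}
\end{enumerate}
Consequently, for every $\Delta>0$ there are $\tau$ and $S$ with $\Kcl<\Ksig$. For fixed $\tau$ and a single shot, $\Ksig/\Kcl\ge c\,\Delta^{-7/2}e^{\Delta^2/2}$ for large $\Delta$.
\end{theorem}

The limit law~\eqref{eq:limit} has mean proportional to $K$ and variance proportional to $K^2$. A smaller $K$ thus improves both quantities measured in~\cite{papa}. Table~\ref{tab} evaluates the bounds. At a Bayes accuracy of $93.3\%$, the clamped head lowers the limiting mean excess error by at least $26\%$ and the limiting variance by at least $45\%$. These are reductions of an excess error of order $d/T$.

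\begin{table}[h]
\centering
\caption{Closed-form bounds of Theorem~\ref{th:head} for $\tau=1$ and $S=100$}\label{tab}
\begin{tabular}{c|c||c|c||c|c}
$\Delta$ & $\Acc^*$ & $\Ksig\ge$ & $\Kcl\le$ & ratio of means $\ge$ & ratio of variances $\ge$\\\hline
1.25 & 89.4\% & 3.25 & 3.03 & 1.07 & 1.15\\
1.5 & 93.3\% & 5.02 & 3.71 & 1.35 & 1.83\\
2 & 97.7\% & 13.9 & 5.58 & 2.49 & 6.20\\
2.5 & 99.4\% & 47.9 & 8.10 & 5.91 & 34.9
\end{tabular}
\end{table}

The bound~\eqref{eq:Kcl} tends to $1+\Delta^2$ when $\tau\to0$ and $S\tau^2\to\infty$. Appendix~\ref{app:head} shows that this is a floor for every update of the form $\eta_tYz$ in which the law of $Y$ depends only on the margin $w\cdot z$. The floor is never attained when $Y$ is bounded. So the clamped head can be tuned to a smaller constant than any fixed head of this form with bounded $Y$. One example is a qubit used as a logit in the style of~\cite{mondal}, at any fixed temperature. Papa et al.\ ask whether larger circuits would reduce the variance. Within this class of updates, they cannot improve on the constant that one qubit approaches. A classical least-squares head attains the floor~\cite{efron,mai}, so the gain comes from the shape of the loss.

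\section{Conclusions and Future Works}\label{sec:conc}
We have treated the three design questions of~\cite{papa} mathematically. First, exact simulation of the single-qubit cross-entropy gives Cauchy gradient noise, and a finite number of shots gives the optimal estimation rate. Second, under SGD this noise cannot be tuned away, and it takes a linear read-out to chance level. Third, the same qubit, shifted and clamped, provably beats the sigmoid counterpart on Gaussian features in accuracy and in stability.

It remains open whether an analogue of Theorem~\ref{th:seed} holds for Adam, whose normalization limits single jumps. It is also open how much of the gain in Theorem~\ref{th:head} survives end-to-end training on EO imagery.

\appendices
\section{Proof of Theorem~\ref{th:lib}}\label{app:lib}
We use three facts: $\kappa$ is odd, $|\kappa(s)|\le2/|s|$ on $(-\pi,\pi]$, and $\kappa(s)$ is standard Cauchy when $s$ is uniform. The first two show that $m$ exists and that
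\begin{equation}\label{eq:m}
m=-\int_{|s|<\delta}\kappa(s)\,(\nu_s-\nu_0)(j)\,ds-\E[\kappa(u)J;|u|\ge\delta].
\end{equation}
Thus $|m|\le C$ and $\gamma(\xi)\le C|\xi|$. In this appendix the constants depend only on $\delta$ and $M$.

\begin{lemma}\label{lem:cf}
Under (R), for $|\xi|\le1$, $0<\eta\le1$ and $B\ge1$,
\[
\E e^{-i\eta\xi\cdot\bar g_B}=1-\eta\big(\gamma(\xi)+i\xi\cdot m\big)+O(\eta|\xi|^{3/2}).
\]
\end{lemma}
\begin{proof}
Let $\varphi(\xi)=\E e^{i\kappa(u)\xi\cdot J}$. Let $\Pi$ be the law of $(u,J)$ minus the measure $ds\,\nu_0(dj)$ on $(-\pi,\pi]\times\R^d$. By the third fact,
\[
\varphi(\xi)-1=2\pi\nu_0\big(e^{-|\xi\cdot j|}-1\big)+\int\big(e^{i\kappa(s)\xi\cdot j}-1\big)\,d\Pi .
\]
The first term is $-\gamma(\xi)+O(|\xi|^2)$. In the second, integrate over $j$ first and write $e^{ia}-1=ia+R(a)$. By~\eqref{eq:m}, the linear part gives $-i\xi\cdot m$.

Put $\epsilon=\delta|\xi|^{1/2}$. Since $R$ is $2$-Lipschitz, the range $|s|<\epsilon$ contributes at most $\int_{|s|<\epsilon}2|\kappa(s)||\xi|M|s|\,ds\le8M|\xi|\epsilon$. Since $|R(a)|\le a^2/2$, the range $|s|\ge\epsilon$ contributes at most $C|\xi|^2/\epsilon$. This proves the case $\eta=B=1$.

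In general the left side equals $\varphi(\eta\xi/B)^B$. Apply $|\zeta^B-1-B(\zeta-1)|\le B^2|\zeta-1|^2/2$, which holds for $|\zeta|\le1$.
\end{proof}

\emph{Part (a).} The expansion of $\varphi$ gives $\varphi(\xi/B)^B\to e^{-\gamma(\xi)-i\xi\cdot m}$ for every $\xi$. L\'evy's continuity theorem gives the claim.

\emph{Part (b).} Condition on the sample. Then $Q\sim\mathrm{Bin}(S-1,p)$ is independent of $\bar Z$, and
\[
\E\bar Z=\sin u,\quad \E\bar Z^2\le4p+\frac1S,\quad \E\frac S{Q+1}=\frac{1-(1-p)^S}{p},\quad \E\frac{S^2}{(Q+1)^2}\le\min\Big(S^2,\frac2{p^2}\Big).
\]
The last bound uses $\E[(Q+1)^{-1}(Q+2)^{-1}]\le1/(S(S+1)p^2)$. Hence
\[
\E[\hat g\mid x,y]=\big(1-\cos^{2S}(u/2)\big)g,\qquad \E[|\hat g|^2\mid x,y]\le\tfrac52\min(S,1/p)\,|J|^2 .
\]
As $p\ge u^2/\pi^2$, (R) gives $\E|\hat g|^2\le C\sqrt S$. As $\cos^{2S}(s/2)$ is even and at most $e^{-Ss^2/4}$, the cancellation used in~\eqref{eq:m} gives
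\[
|\E\hat g-m|\le2M\int_\R e^{-Ss^2/4}ds+Ce^{-S\delta^2/4}\le C/\sqrt S .
\]
Adding the squared bias to the variance of the batch mean proves (b).

This also identifies $m$. The truncated series $L_S=\E\sum_{k=1}^S(1-p)^k/k$ increases to $L=-\E\log p$, which is finite by (R). Under the conditions of Section~\ref{sec:setup}, $\nabla L_S=\E\hat g$ converges to $m$ locally uniformly. So $\nabla L=m$.

\emph{Part (c).} We use Le Cam's two-point method~\cite{tsybakov}. Take $y=1$ and $f_w(x)=x+w$, so that $J=1$. With $\epsilon=B^{-1/3}$, let $u$ have one of the densities
\[
\rho_0=\frac1{2\pi},\qquad \rho_1(s)=\frac{1+\epsilon\sin(\pi s/\epsilon)\mathbf 1_{|s|\le\epsilon}}{2\pi}.
\]
Both are $\frac12$-Lipschitz, so (R) holds with absolute constants. Under $\rho_0$ we have $m=0$. Under $\rho_1$, the bound $\kappa\ge1/\epsilon$ on $(0,\epsilon]$ gives $|m|\ge2\epsilon/\pi^2$.

The $\chi^2$-divergence of $\rho_1$ from $\rho_0$ is $\epsilon^3/(2\pi)$. The laws of $B$ samples are therefore at total variation distance at most $\frac12(e^{1/(2\pi)}-1)^{1/2}<1/3$. Shots are random functions of the samples and cannot increase this distance. So the two probabilities of an error of at least $\epsilon/\pi^2$ sum to more than $2/3$. \qed

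\section{Proof of Theorem~\ref{th:seed}}\label{app:seed}
\begin{lemma}\label{lem:jump}
Assume (R), and let $\gamma(e)\ge\gamma_0>0$ for a unit vector $e$. For each $A\ge1$ there is $c=c(A,\gamma_0,\delta,M)$ such that $\Pp(|\eta\bar g_B|>A)\ge c\eta$ for all $B\ge1$ and $0<\eta\le1$.
\end{lemma}
\begin{proof}
Let $X=\eta\,e\cdot\bar g_B$. Since $a^2/3\le1-\cos a$ for $|a|\le1$, we have
\[
1-\cos\lambda X\le2\cdot\mathbf 1_{|X|>A}+\tfrac32\lambda^2A^2\big(1-\cos(X/A)\big).
\]
For $0<\lambda\le1$, take expectations and use Lemma~\ref{lem:cf} on both sides. This gives $2\Pp(|X|>A)\ge\eta(\gamma_0\lambda-C\lambda^{3/2}-CA^2\lambda^2)$. Now choose $\lambda$ small.
\end{proof}

Part (a) follows by taking $A$ larger than the diameter of $\Omega$: each step from $\Omega$ leaves it with conditional probability at least $c\eta_t$.

From now on assume (L). Then $J=z$, and a subscript $w$ shows dependence on the weights. For $w\ne0$ and $e=w/|w|$,
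\begin{equation}\label{eq:slice}
\nu_s(F)=\frac1{|w|}\sum_{k\in\mathbb Z}P_F(t_k),\qquad P_F(t)=\int_{e^\perp}(Fq)(te+v)\,dv,\qquad t_k=\frac{s-\pi/2+2\pi k}{|w|}.
\end{equation}

\begin{lemma}\label{lem:near}
(R) holds uniformly on bounded sets of weights. As $w\to0$, $\gamma_w\to0$ and $m_w\to-\mu$. On each annulus $0<r\le|w|\le R$, $\gamma_w(e_1)$ is bounded away from zero.
\end{lemma}
\begin{proof}
Take $\delta=\pi/4$. For $|s|<\delta$ we have $|t_k|\ge\pi(1+|k|)/(4|w|)$. Since $q$ is Schwartz, $|P_F(t)|\le C|t|^{-3}$ for $F=1+|j|^2$, and $|P_F'(t)|\le C|t|^{-3}$ for every $1$-Lipschitz $F$ with $F(0)=0$. Hence
\[
\nu_s(1+|j|^2)\le C|w|^2,\qquad |\nu_s(F)-\nu_0(F)|\le C|w||s| .
\]
For $w=0$ we have $u=\pi/2$ and $\nu_s=0$. This proves (R) and $\gamma_w\to0$. Equation~\eqref{eq:m}, dominated convergence and $\kappa(\pi/2)=1$ give $m_w\to-\mu$. Finally, the term $k=0$ of $\nu_0(|j_1|)$ is continuous and positive for $w\ne0$.
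\end{proof}

The next lemma says that, for large weights, $\kappa(u)$ behaves like a Cauchy variable independent of $z$.

\begin{lemma}\label{lem:far}
Let $\varphi_\infty(\xi)=\E e^{-|\xi\cdot z|}$. For all $w$ and $\xi$,
\[
|\varphi_w(\xi)-\varphi_\infty(\xi)|\le\frac{C|\xi|}{1+|w|^2}.
\]
\end{lemma}
\begin{proof}
For $|w|\le1$, both functions are within $C|\xi|$ of $1$, by Lemmas~\ref{lem:cf} and~\ref{lem:near}. Let $|w|>1$ and $\xi\ne0$. The function $\hat q(a)=\E e^{ia\cdot z}$ is Schwartz. Poisson summation in~\eqref{eq:slice} gives
\[
\nu_s(e^{ia\cdot j})=\frac1{2\pi}\sum_k i^ke^{-iks}\hat q(kw+a),
\]
and the sum of the absolute values is bounded uniformly in $a$. Put $a=\kappa(s)\xi$ and integrate over $s$:
\[
\varphi_w(\xi)=\sum_ki^kI_k,\qquad I_k=\frac1{2\pi}\int_{-\pi}^\pi e^{-iks}\,\hat q\big(kw+\kappa(s)\xi\big)\,ds .
\]
Here $I_0=\varphi_\infty(\xi)$. For $k\ne0$, subtracting the constant $\hat q(kw)$ from $\hat q(kw+\kappa(s)\xi)$ does not change $I_k$. Put $\rho=|k||w|$ and split the integral in two.

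On the symmetric set $\{|\kappa||\xi|\le1\}$, expand $\hat q$ at $kw$. In the linear term only $\kappa(s)\sin ks$ survives, and $|\kappa(s)\sin ks|\le2|k|$. So this term is at most $2|k||\xi||\nabla\hat q(kw)|\le C|\xi|\rho^{-2}$. The remainder is at most
\[
C\rho^{-2}|\xi|^2\int_{|\kappa|\le1/|\xi|}\frac{\kappa^2\,d\kappa}{1+\kappa^2}\le C|\xi|\rho^{-2}.
\]

On the complement, substitute $v=\kappa|\xi|$. The contribution is at most
\[
\frac{|\xi|}\pi\int_{|v|>1}\Big(\big|\hat q(kw+v\xi/|\xi|)\big|+|\hat q(kw)|\Big)\frac{dv}{v^2}\le C|\xi|\rho^{-2}.
\]
Indeed, for $|v|\le\rho/2$ the argument of $\hat q$ has norm at least $\rho/2$. For $|v|>\rho/2$ we have $v^{-2}\le4\rho^{-2}$, and the integrals of $|\hat q|$ over lines are uniformly bounded. Summing over $k\ne0$ ends the proof.
\end{proof}

We now prove (b) by the supermartingale method for transience~\cite{meyn}. The difficulty is to obtain constants that are the same for all schedules. Let $D_t$ be the SGD step taken from a point $w$ at time $t$. Its characteristic function is $\Phi_{t,w}(\xi)=\varphi_w(\eta_t\xi/B_t)^{B_t}$.

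\emph{Step 1: a comparison walk.} Let $\tilde D_t$ be independent steps in which each $\kappa(u)$ is replaced by an independent Cauchy variable. Their characteristic functions are $\tilde\Phi_t(\xi)=\varphi_\infty(\eta_t\xi/B_t)^{B_t}$. By Lemma~\ref{lem:far},
\begin{equation}\label{eq:close}
|\Phi_{t,w}(\xi)-\tilde\Phi_t(\xi)|\le C\eta_t|\xi|/(1+|w|^2).
\end{equation}
Jensen's inequality gives $\varphi_\infty(\xi)\ge e^{-C|\xi|}$. Along each ray, $1-\varphi_\infty$ is concave and increasing, so $1-\varphi_\infty(\xi)\ge\alpha(\xi):=c\min(|\xi|,1)$ with $c\le1$. As $\eta_t\le1\le B_t$, it follows that
\begin{equation}\label{eq:two}
e^{-C\eta_t|\xi|}\le\tilde\Phi_t(\xi)\le e^{-\eta_t\alpha(\xi)}.
\end{equation}

\emph{Step 2: its potential.} Let $h(w)=(1+|w|^2)^{-3/4}$. Then $h(w)=\E e^{i\Xi\cdot w}$, where $\Xi$ is a standard normal vector multiplied by $\sqrt{2\Gamma_0}$, and $\Gamma_0$ is an independent Gamma variable of shape $3/4$. Both $\E|\Xi|$ and $\E|\Xi|^{-1}$ are finite, the latter because $3/4>1/2$ and $d\ge2$.

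Put $X_{t,l}=\sum_{t\le r<l}\tilde D_r$ and $\Lambda_{t,l}=\sum_{t\le r<l}\eta_r$. Define
\[
V_t(w)=\sum_{l\ge t}\eta_l\,\E h(w+X_{t,l})=\E\big[e^{i\Xi\cdot w}G_t(\Xi)\big],\qquad G_t=\sum_{l\ge t}\eta_l\prod_{t\le r<l}\tilde\Phi_r .
\]
By~\eqref{eq:two} and comparison with an integral, the terms of $G_t$ with $\Lambda_{t,l}\ge\Lambda$ sum to at most $e^{1-\alpha\Lambda}/\alpha$. Thus $G_t\le e/\alpha$ and $V_t\le C$. By dominated convergence, the corresponding terms of $V_t$ are uniformly small when $\Lambda$ is large.

The remaining terms have total weight between $\Lambda$ and $\Lambda+1$. Their variables $X_{t,l}$ have characteristic functions at least $e^{-C\Lambda|\xi|}$, so they form a tight family. Hence, uniformly in $t$ and in the schedule,
\begin{equation}\label{eq:V}
V_t(w)\to0\ \text{ as }|w|\to\infty,\qquad V_t\ \text{ is bounded away from $0$ on each ball.}
\end{equation}

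By construction, $\E V_{t+1}(w+\tilde D_t)=V_t(w)-\eta_th(w)$. By~\eqref{eq:close} and $\E[|\Xi|G_{t+1}(\Xi)]\le C$, replacing $\tilde D_t$ with $D_t$ changes the left side by at most $C\eta_t/(1+|w|^2)$. This error decays faster than $\eta_t h(w)$. So there is $R_0\ge1$ such that
\begin{equation}\label{eq:drift}
\E V_{t+1}(w+D_t)-V_t(w)\le-\tfrac12\eta_th(w)+C\eta_t\mathbf 1_{|w|\le R_0}.
\end{equation}

\emph{Step 3: the time spent in the ball.} By~\eqref{eq:V}, choose $v>0$ and $R_1\ge R_0$ such that $V_t\ge4v$ for $|w|\le R_0$ and $V_t\le v$ for $|w|>R_1$. With $0<\epsilon\le v$ and $0<\lambda\le1/|\mu|$, set
\[
W(w)=3v-\epsilon\sin(\lambda\mu\cdot w),\qquad U_t=\min(V_t,W).
\]
If $V_t(w)<W(w)$, then $|w|>R_0$, and~\eqref{eq:drift} gives $\E U_{t+1}(w+D_t)\le U_t(w)$.

Suppose instead that $V_t(w)\ge W(w)$. This case includes all $|w|\le R_0$, and it forces $|w|\le R_1$. Outside the ball of radius $R_1$ we have $U_{t+1}\le W-v$. Therefore
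\[
\E U_{t+1}(w+D_t)-U_t(w)\le-\epsilon\operatorname{Im}\big[e^{i\lambda\mu\cdot w}(\Phi_{t,w}(\lambda\mu)-1)\big]-v\,\Pp(|D_t|>2R_1).
\]
By Lemmas~\ref{lem:cf} and~\ref{lem:near}, the imaginary part is $\eta_t(\lambda|\mu|^2+O(\lambda^{3/2})+o(1))$ as $w\to0$. Fix $\lambda$, and then $r>0$, so that it is at least $c\eta_t$ for $|w|\le r$. For $r\le|w|\le R_1$ its absolute value is at most $C\eta_t$, while the probability is at least $c\eta_t$ by Lemmas~\ref{lem:jump} and~\ref{lem:near}. For small $\epsilon$, the right side is then at most $-c\eta_t$ in both ranges.

Thus $U_t(w_t)$ is a supermartingale with values in $[0,4v]$. Summing its expected decrements gives $\sum_t\eta_t\Pp(|w_t|\le R_0)\le C$.

\emph{Step 4: conclusion.} Summing~\eqref{eq:drift} now gives $\sum_t\eta_t\E h(w_t)\le C$. For $w\ne0$, the density of $w\cdot z$ modulo $2\pi$ has Fourier coefficients $\hat q(kw)$, and $\Acc(w)=\Pp(\sin(w\cdot z)>0)$. So for $|w|\ge1$,
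\[
|\Acc(w)-\tfrac12|\le\sum_{k\ne0}|\hat q(kw)|\le C|w|^{-2}.
\]
Hence $|\Acc-\frac12|\le Ch$ everywhere, which proves~\eqref{eq:life}.

Almost surely $\sum_t\eta_th(w_t)<\infty$, while $\sum_t\eta_t=\infty$, so $\limsup|w_t|=\infty$. The supermartingale $U_t(w_t)$ converges almost surely, and by the first half of~\eqref{eq:V} its limit is $0$. By the second half, $|w_t|\to\infty$. Thus $\Acc(w_t)\to1/2$. \qed

\section{Proof of Theorem~\ref{th:head}}\label{app:head}
We use the following special case of Polyak and Juditsky~\cite[Theorem~2]{pj}. Let $\Psi$ be convex with a Lipschitz Hessian, and let $w^*$ be a minimizer with $H=\nabla^2\Psi(w^*)\succ0$. Let the stochastic gradients be independent copies of a random field that is unbiased for $\nabla\Psi$, bounded in $L^2$, and $L^2$-continuous at $w^*$, where it has covariance $\Gamma\succ0$. Then, for $\eta_t=(t+1)^{-2/3}$ and any $w_0$,
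\[
\sqrt T(\bar w_T-w^*)\to\mathcal N(0,H^{-1}\Gamma H^{-1})\quad\text{in law.}
\]

\emph{The limit law.} Both heads use a gradient $-Yz$ with $|Y|\le1$ and $\E[Y\mid z]=-\psi'(w\cdot z)$. In both cases $\psi$ is convex and nonnegative, $\psi'(0)<0$, and $\psi''$ is bounded and Lipschitz. So $\Psi(w)=\E\psi(w\cdot z)$ is convex and coercive, with a Lipschitz Hessian. Generating the shots by thresholding uniform variables gives the $L^2$-continuity.

The limit covariance transforms covariantly under linear changes of coordinates, so we may compute it with $\Sigma=I$. Write $z=(\Delta+N)e+z_\perp$, where $e=\mu/\Delta$. Gaussian integration by parts gives $\nabla\Psi(w)=\E[\psi']\mu+\E[\psi'']w$. The minimizer of $\Psi$ on the line $\R e$ is therefore a global minimizer $w^*=ae$, and $a>0$ because $\psi'(0)<0$. At $w^*$,
\begin{equation}\label{eq:stat}
\Delta\,\E Y=aA,\qquad A:=\E\psi''(w^*\cdot z)>0 .
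\end{equation}
Also $H\succ0$ and $\Gamma\succ0$, since $\psi''$ and $\E[Y^2\mid z]$ are positive on an open set.

The vector $z_\perp$ is independent of $(N,Y)$. Hence $H$ and $\Gamma$ are block diagonal, and on $e^\perp$ they equal $A\,I$ and $\E[Y^2]\,I$. Put
\[
K=\E[Y^2]/(\E Y)^2 .
\]
By~\eqref{eq:stat}, the angle $\vartheta$ between $\bar w_T$ and $e$ satisfies $T\vartheta^2\to K\Delta^{-2}\chi^2_{d-1}$ in law. Since
\[
\Acc(\bar w_T)=\Pp(N\le\Delta\cos\vartheta)=\Acc^*-\tfrac12\Delta\,n(\Delta)\vartheta^2+O(\vartheta^4),
\]
equation~\eqref{eq:limit} follows.

\emph{The floor.} For any update $\eta_tYz$, a rest point on the ray of $e$ satisfies $\E[Y(\Delta+N)]=0$. By Cauchy--Schwarz, $\operatorname{Var}Y\ge(\E[YN])^2=\Delta^2(\E Y)^2$. So $K\ge1+\Delta^2$. Equality requires $Y$ to be a nonconstant affine function of $N$, which is impossible for bounded $Y$.

\emph{Part (a).} The variable $t=\Delta+N$ has density $n(t)e^{\Delta t-\Delta^2/2}$. At $a=2\Delta$ we have $Y=e^{-\Delta t}/(2\cosh\Delta t)$, and $\E[Yt]=0$ by symmetry. So this point is $w^*$. Symmetrizing in $t$ gives
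\[
\E Y=\tfrac12e^{-\Delta^2/2}\,\E\sech(\Delta N),\qquad \E Y^2=\tfrac14e^{-\Delta^2/2}\,\E\sech(\Delta N),
\]
which is the formula for $\Ksig$. By Cauchy--Schwarz,
\[
\big(\E\sech(\Delta N)\big)^2\le\int n(t)^2dt\int\sech^2(\Delta t)\,dt=\frac1{\sqrt\pi\,\Delta}.
\]
The inequality $\Ksig>1+\Delta^2$ holds because $Y$ is bounded.

\emph{Part (b).} Put $b=\tau-a\Delta$ and $r=b-aN$. Then $\E[Y\mid z]=\sigma(r)$ and $A=\E\sigma'(r)$. The function $P(x)=\E\sigma(x-aN)$ is odd and increasing, and~\eqref{eq:stat} reads $\Delta P(b)=aP'(b)$. So $b>0$.

The derivative $P'$ is the convolution of two even functions that are nonincreasing on $[0,\infty)$, so it has the same property. Hence $P(b)\ge bP'(b)$, that is, $b\le a/\Delta$. With $\tau=a\Delta+b$, this gives
\[
a\ge\frac{\tau\Delta}{1+\Delta^2},\qquad a^2+b^2\le\Big(a+\frac b\Delta\Big)^2=\frac{\tau^2}{\Delta^2}.
\]
Since $\sigma'(r)\ge1-r^2/2$ on all of $\R$, we obtain $A\ge1-(a^2+b^2)/2\ge1/\beta$.

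Expand $F(N)=\sigma(b-aN)$ in orthonormal Hermite polynomials, with coefficients $c_k$. Then
\[
\operatorname{Var}F=\sum_{k\ge1}c_k^2\le\frac12\Big(c_1^2+\sum_{k\ge1}kc_k^2\Big)=\frac{(\E F')^2+\E F'^2}{2}\le\frac{a^2}{2}(A^2+A),
\]
where the last step uses $0\le\sigma'\le1$. The shots add the variance $\E[1-\sigma^2]/S=\E[\sigma'^2]/S\le A/S$. Dividing by $(\E Y)^2=a^2A^2/\Delta^2$ gives
\[
\Kcl\le1+\frac{\Delta^2}2\Big(1+\frac1A\Big)+\frac{\Delta^2}{Sa^2A}.
\]
The bounds on $a$ and $A$ now yield~\eqref{eq:Kcl}. The last two claims of the theorem follow by comparing (a) with (b). \qed

\end{document}
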